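# Quantitative Reachability in Stochastic BPA Games Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reachability in stochastic games played on the configurations of a stateless pushdown automaton, known as stochastic BPA games. Brázdil, Brožek, Kučera and Obdržálek solved the qualitative version of this problem and left the quantitative version open. We prove that it is undecidable. This holds already with one player, that is, for one-exit recursive Markov decision processes, and with a single controlled stack symbol. It holds for every fixed rational threshold strictly between 0 and 1, whether the player maximises or minimises. Additionally, we give a process whose value is transcendental, and we obtain undecidability for total non-negative rewards and for discounted positive rewards.

## 1. Introduction

A probabilistic program with recursive procedures has infinitely many configurations, because its call stack is unbounded. When procedures return no information to their callers, the program is described by a pushdown automaton with one control state, called a *basic process algebra* (BPA), or equivalently by a one-exit recursive state machine. Giving some of the choices to a controller yields a Markov decision process, and adding an opponent yields a stochastic game.

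The basic quantitative question about such a system is whether the controller can reach a given program location with probability at least $\theta$. Brázdil, Brožek, Kučera and Obdržálek [2] gave algorithms for the constraints "${>}0$" and "${=}1$", and posed the case of a general threshold as an open problem. We answer it in the negative.

**Related work.** Without players, reachability probabilities of pushdown systems are determined by finite systems of polynomial equations. They are algebraic and can be compared with rationals, as shown by Esparza, Kučera and Mayr [4] and by Etessami and Yannakakis [8].

Etessami and Yannakakis [9] introduced the controlled models. With several control states they proved that even qualitative termination is undecidable, by simulating a probabilistic automaton on a word chosen by the controller. For BPA games they showed that *termination* values solve a finite system of equations and can be compared with rationals in polynomial space. Qualitative *reachability* is in polynomial time for one player [1] and in $\mathrm{NP}\cap\mathrm{coNP}$ for two [2]. Optimal total rewards of one-player systems are computable in polynomial time when all rewards are strictly positive [7].

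In branching models all symbols are rewritten in parallel. There, quantitative reachability is again governed by a finite system of equations, and it is decidable even for concurrent games [6, 5]. Both papers point out that the correspondence between branching and recursive models, valid for termination, fails for reachability. For one-counter processes, a model incomparable with ours, Piribauer and Baier [13] obtained hardness of threshold problems by encoding linear recurrences in optimal values.

Fixpoints of monotone maps also appear in the work of Przybyłko and Skrzypczak [14] on the measure of sets of infinite trees, later extended to all regular sets in [12]. They summarise a random tree by its *type*, characterise the distribution of types as a fixpoint of a monotone one-step map, and compute this fixpoint by Tarski's quantifier elimination.

**Our contribution.** We show that no algorithm compares the optimal reachability probability of a one-player stochastic BPA with $1/2$, or with any other fixed rational in $(0,1)$ (Theorem 6.1). To our knowledge, undecidability was not known even for two players.

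We use the Bellman fixpoint characterisation of values in reverse. We first choose a distribution of types whose digits record the run of a counter machine. We then build a process whose monotone one-step map has exactly this fixpoint. The quantifier elimination step of [14] has no counterpart here, since the fixpoint can be transcendental (Proposition 5.3).

Several ingredients are classical. The controller solves an optimal stopping problem in the style of McCall's job search model [10]. A word is turned into a probability as in Rabin [16], signed weights are shifted into probabilities as in Turakainen [18], and counter machines are coded by Conway's generalised Collatz functions [3].

The main obstacle is that a single player produces only convex maps, so unwanted nonlinear terms cannot be subtracted. We choose the random data so that the unwanted part is exactly a quadratic polynomial on a Cantor set. We then compensate for each increment of this polynomial one step of the machine before it occurs.

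**Organization of the paper.** Section 2 fixes notation, and Section 3 introduces the building blocks through examples. Section 4 constructs processes with a programmable one-step map. Section 5 programs this map so that its fixpoint encodes an orbit. Section 6 derives the undecidability results, and Section 7 lists remaining questions.

## 2. Preliminaries

**Words and streams.** We write $\mathbb N=\{0,1,\dots\}$ and $x^+=\max(x,0)$. The empty word is $\varepsilon$, and $|w|$ is the length of $w$. A *stream* is an infinite sequence $s=s_1s_2\cdots$ of bits. We write $w\sqsubseteq s$ when the finite word $w$ is a prefix of $s$.

**Games and processes.** A *stochastic BPA game* has a finite alphabet $\Gamma$ of symbols, each of which is *controlled*, *adversarial* or *random*. Every symbol $X$ has a non-empty set of rules $X\to\alpha$ with $\alpha\in\Gamma^*$ and $|\alpha|\le2$. The rules of a random symbol carry rational probabilities that sum to 1. In our constructions, rules of probability 0 are understood to be omitted.

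A *configuration* is a word over $\Gamma$, with the top of the stack on the left. A rule $X\to\alpha$ leads from $X\beta$ to $\alpha\beta$. It is selected by the controller, by the adversary or at random, according to the kind of $X$. The configuration $\varepsilon$ is absorbing. Strategies may use the whole history and may randomise. A *process* is a game without adversarial symbols. Processes are equivalent to one-exit recursive Markov decision processes; see [2].

**Values.** One symbol $\top$ is the *target*. The *value* $\mathrm{val}(\alpha)$ is the supremum over the controller's strategies of the infimum over the adversary's strategies of the probability that a play from $\alpha$ visits $\top\Gamma^*$.

**Theorem 2.1** ([2, Theorem 3.1 and its proof]). *The function $\mathrm{val}\colon\Gamma^*\to[0,1]$ is the least solution of the Bellman equations. These say that $v(\top\beta)=1$, that $v(\varepsilon)=0$, and that for $X\ne\top$ the number $v(X\beta)$ is the maximum, the minimum or the weighted average of $v(\alpha\beta)$ over the rules $X\to\alpha$, when $X$ is controlled, adversarial or random, respectively.*

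**Problem 2.2** (Quantitative reachability). *Given a stochastic BPA game, a symbol $S$ and a rational $\theta$, decide whether $\mathrm{val}(S)\ge\theta$.*

We also consider the other comparisons, and the formulation of [2], which asks for a strategy ensuring probability ${\ge}\,\theta$ or ${>}\,\theta$.

**Types.** A play from a single symbol $X$ explores a random derivation tree depth first. Its *type* is *hit* if it visits the target, *return* if it empties the stack without doing so, and *miss* otherwise. Once strategies are fixed, the distribution of types is given by a pair $(r,t)$, the probabilities of hit and of return.

**Probabilistic automata.** An *automaton* has a finite set of states $Q$, an initial state $q_0$, rational stochastic matrices $P_0,P_1$, and outputs $o\colon Q\to\mathbb Q$. It reads a word $w\in\{0,1\}^*$ **from right to left**, moving according to $P_a$ on the letter $a$. It *computes* the function that maps $w$ to the expected output of the last state. A function is *stochastic* if it is computed by an automaton with outputs in $[-1,1]$.

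**Fact 2.3.** *Suppose that automata with outputs $o_1,\dots,o_k$ compute $\rho_1,\dots,\rho_k$. Let $\Phi$ be a rational polynomial of degree at most one in each variable. Then the product automaton with output $\Phi(o_1,\dots,o_k)$ computes $\Phi(\rho_1,\dots,\rho_k)$.*

*Proof.* On a fixed word the components run independently, so the expectation of each monomial is the product of the expectations. ∎

## 3. Simple examples

All games in Sections 3–5 are processes. They contain random symbols $\top$ and $\bot$ whose only rules are $\top\to\top$ and $\bot\to\bot$. We first record how the distribution of types of a symbol acts on the value of the stack below it.

**Lemma 3.1.** *Let $X$ be a symbol and $\beta$ a configuration.*

1. *If no play from $X$ meets a controlled symbol, and the distribution of types of $X$ is $(r,t)$, then $\mathrm{val}(X\beta)=r+t\cdot\mathrm{val}(\beta)$.*
2. *If no play from $X$ empties the stack, then $\mathrm{val}(X\beta)=\mathrm{val}(X)$.*

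*Proof.* Until $\beta$ is exposed, a play from $X\beta$ is a play from $X$ with $\beta$ appended to every configuration. In the first case this part involves no decisions. It visits the target with probability $r$, and with probability $t$ it arrives at $\beta$ without having done so. In the second case $\beta$ is never exposed. ∎

**Example 3.2** (No control). Let $X$ have the rules $X\to XX$, $X\to\varepsilon$ and $X\to\top$, with probabilities $\frac12,\frac14,\frac14$. Its distribution of types is a fixpoint of
$$(r,t)\mapsto\Big(\tfrac14+\tfrac12(r+tr),\ \tfrac14+\tfrac12t^2\Big).$$
Hence $t=1-1/\sqrt2$ and $\mathrm{val}(X)=r=1/\sqrt2$. This is the situation of [14]: the one-step map is polynomial and its fixpoint is algebraic.

**Example 3.3** (A stack that stores a number). For a rational $z\in[0,1]$, the *coin* $[z]$ is a random symbol with the rules
$$[z]\xrightarrow{\,z\,}\top,\qquad [z]\xrightarrow{\,1-z\,}\bot .$$
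For $a\in\{0,1\}$, the *digit* $D_a$ is a random symbol with the rules
$$D_a\xrightarrow{(1+a)/4}\top,\qquad D_a\xrightarrow{\,1/4\,}\varepsilon,\qquad D_a\xrightarrow{(2-a)/4}\bot .$$
Put $A_a(z)=(1+a+z)/4$. For $w=a_1\cdots a_n$ let $D_w=D_{a_1}\cdots D_{a_n}$ and $A_w=A_{a_1}\circ\dots\circ A_{a_n}$. Lemma 3.1 gives, for every $\beta$,
$$\mathrm{val}(D_w[z]\beta)=A_w(z).\tag{1}$$

**Example 3.4** (Accept or restart). Let $C$ be a controlled symbol with the two rules
$$C\to\varepsilon\quad\text{(accept)},\qquad C\to R\quad\text{(restart)}.\tag{2}$$
Let $R$ go to $\bot$ with probability $\frac12$, and to each of $C[z_1],\dots,C[z_k]$ with probability $\frac1{2k}$. No play from $R$ returns, so a distribution of types of $R$ is determined by one number. By Lemma 3.1, its optimal value is a fixpoint of the monotone map
$$x\mapsto\frac1{2k}\sum_{i=1}^k\max(x,z_i).$$

The last map has a corner at each $z_i$. If the number on offer is stored on the stack as in Example 3.3, a finite process can produce infinitely many corners.

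## 4. Random offers

For a stream $s$ define
$$\langle s\rangle=\frac13+\sum_{n\ge1}s_n4^{-n}.$$
These numbers form a Cantor set $K\subseteq[\frac13,\frac23]$, and $\langle ws\rangle=A_w(\langle s\rangle)$ for every word $w$. We also put
$$B(x)=\frac{1+x^2}{4}.$$
The next theorem says that, on $K$, the one-step map of a process can be made equal to $B$ plus a correction that reads the digits of its argument.

**Theorem 4.1.** *Given stochastic functions $\rho_R,\rho_S$ and rationals $\kappa_R,\kappa_S\in[0,1]$, one can construct a process with symbols $R,S$ for which there are monotone $\frac12$-Lipschitz maps $\mathcal F_R,\mathcal F_S\colon\mathbb R\to\mathbb R$ with the following properties.*

1. *The number $\mathrm{val}(R)$ is the unique fixpoint of $\mathcal F_R$, and $\mathrm{val}(S)=\mathcal F_S(\mathrm{val}(R))$.*
2. *For $Z\in\{R,S\}$ and every stream $s$,*
$$\mathcal F_Z(\langle s\rangle)=\frac{\kappa_Z}{2}+B(\langle s\rangle)+\sum_{w\sqsubseteq s}4^{-2|w|-3}\rho_Z(w).\tag{3}$$
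3. *The process has one controlled symbol, with two rules. From $S$, every strategy leads almost surely to $\top$ or $\bot$, and some strategy attains the value.*

The process draws a random number and lets the controller accept it or restart. The distribution of this number is a fixed distribution, responsible for $B$, with a signed perturbation, responsible for the sum in (3). We analyse the two parts separately.

### 4.1. The distribution of offers

Let $U=\{0,\frac14,\frac34,1\}$. An *offer* is a pair $(w,u)\in\{0,1\}^*\times U$, and its *price* is $A_w(u)$. Define weights and signs by
$$\pi(w,u)=\frac{4^{-|w|}}8,\qquad \chi(0)=\chi(1)=1,\qquad\chi(\tfrac14)=\chi(\tfrac34)=-1 .$$
The weights sum to 1 and the signs sum to 0.

**Lemma 4.2.** *For every $x\in K$,*
$$\sum_{w,u}\pi(w,u)\max\big(x,A_w(u)\big)=2B(x).$$

*Proof.* Split the offers according to whether $w$ is empty, begins with 0, or begins with 1. Since $\pi(aw,u)=\pi(w,u)/4$, the mean price $m$ satisfies
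$$m=\frac14+\frac14\cdot\frac{1+m}4+\frac14\cdot\frac{2+m}4,$$
so $m=\frac12$. For real $x$ let
$$H(x)=\sum_{w,u}\pi(w,u)\big(x-A_w(u)\big)^+ .$$
The sum in the lemma equals $\frac12+H(x)$. It remains to prove that $H(x)=x^2/2$ on $K$.

All prices lie in $[0,1]$. Hence $H(x)=0$ for $x\le0$, and $H(x)=x-\frac12$ for $x\ge1$. For $x\in[\frac14,\frac34]$, the same splitting gives
$$H(x)=\frac x4-\frac1{32}+\frac{H(4x-1)+H(4x-2)}{16}.$$

Every $x\in K$ has the form $A_a(z)$ with $z\in K$. If $a=0$, then $4x-1=z$ and $4x-2\le0$, so
$$H(x)=\frac x4-\frac1{32}+\frac{H(z)}{16}=\frac{x^2}2-\frac{z^2}{32}+\frac{H(z)}{16}.$$
If $a=1$, then $4x-2=z$ and $4x-1\ge1$, so
$$H(x)=\frac x2-\frac18+\frac{H(z)}{16}=\frac{x^2}2-\frac{z^2}{32}+\frac{H(z)}{16}.$$
In both cases $H(x)-x^2/2=\frac1{16}\big(H(z)-z^2/2\big)$. The supremum of $|H(x)-x^2/2|$ over $K$ is thus finite and at most one sixteenth of itself, so it is 0. ∎

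**Lemma 4.3.** *For every word $w$ and every stream $s$,*
$$\sum_{u\in U}\chi(u)\max\big(\langle s\rangle,A_w(u)\big)=\begin{cases}4^{-|w|-1}&\text{if }w\sqsubseteq s,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Write $\langle s\rangle=A_w(z)$ with $z\in\mathbb R$. The map $A_w$ is affine with slope $4^{-|w|}$, and the signs sum to 0. So the left-hand side equals $4^{-|w|}\varphi(z)$, where
$$\varphi(z)=\max(z,0)-\max(z,\tfrac14)-\max(z,\tfrac34)+\max(z,1).$$
The function $\varphi$ equals $\frac14$ on $[\frac14,\frac34]$ and vanishes outside $(0,1)$. If $w\sqsubseteq s$, then $z\in K$, and therefore $\varphi(z)=\frac14$.

Otherwise, let $v\ne w$ be the prefix of $s$ of length $|w|$. The injective maps $A_0$ and $A_1$ send $(0,1)$ to disjoint subintervals of $(0,1)$. By induction on the length, the images of $(0,1)$ under $A_v$ and $A_w$ are disjoint. The first image contains $\langle s\rangle$, so $z\notin(0,1)$ and $\varphi(z)=0$. ∎

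### 4.2. The process

We use the symbols $\top,\bot,D_0,D_1$, the coins $[u]$ for $u\in U$, the coins $[\kappa_R]$ and $[\kappa_S]$, and the controlled symbol $C$ with the rules (2).

For each $Z\in\{R,S\}$, take an automaton $(Q,q_0,P_0,P_1,o)$ with outputs in $[-1,1]$ that computes $\rho_Z$. Add random symbols $Z$ and $Z_{q,u}$, for $q\in Q$ and $u\in U$, with the following rules.

| Rule | Probability | Range |
|---|---|---|
| $Z\to Z_{q_0,u}\,[u]$ | $1/4$ | $u\in U$ |
| $Z_{q,u}\to Z_{q',u}\,D_a$ | $P_a(q,q')/4$ | $a\in\{0,1\}$, $q'\in Q$ |
| $Z_{q,u}\to C$ | $(1+\chi(u)o(q))/4$ | |
| $Z_{q,u}\to[\kappa_Z]$ | $(1-\chi(u)o(q))/4$ | |

The pushing rules of $Z_{q,u}$ have total probability $\frac12$, and so do its last two rules.

A *round* is the part of a play that starts with $Z$ on top and ends with one of the last two rules. A round involves no decisions and ends almost surely. It pushes the letters of a word $w$ from right to left, which is the order in which the automaton reads them. Therefore a round from $Z\beta$ ends in the configuration $C\,D_w[u]\beta$ with probability
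$$\pi_Z(w,u)=\frac14\cdot4^{-|w|}\cdot\frac{1+\chi(u)\rho_Z(w)}4=\pi(w,u)\,\frac{1+\chi(u)\rho_Z(w)}2 .\tag{4}$$
Since the signs sum to 0, these numbers sum to $\frac12$. With the remaining probability $\frac12$, the round ends with $[\kappa_Z]$ on top.

### 4.3. Fixpoints

Define the one-step maps by
$$\mathcal F_Z(x)=\frac{\kappa_Z}2+\sum_{w,u}\pi_Z(w,u)\max\big(x,A_w(u)\big).\tag{5}$$

*Proof of Theorem 4.1.* The coefficients $\pi_Z(w,u)$ are non-negative and sum to $\frac12$. So $\mathcal F_Z$ is monotone and $\frac12$-Lipschitz, and it has exactly one fixpoint.

*Item 1.* Let $c=\mathrm{val}(R)$. Every rule of $R$ leaves a coin on the stack. A coin can only be rewritten to $\top$ or $\bot$, and these are never removed. Hence no play from $R$ empties the stack, and Lemma 3.1 gives $\mathrm{val}(R\beta)=c$ for all $\beta$. By (1) and the Bellman equation for $C$,
$$\mathrm{val}(C\,D_w[u]\beta)=\max\big(c,A_w(u)\big).$$
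Now unfold the Bellman equations along a round from $Z$. The probability that the round lasts more than $k$ steps tends to 0, and values are bounded. In the limit, (4) gives $\mathrm{val}(Z)=\mathcal F_Z(c)$ for both $Z=R$ and $Z=S$.

*Item 2.* Substitute (4) into (5):
$$\mathcal F_Z(x)=\frac{\kappa_Z}2+\frac12\sum_{w,u}\pi(w,u)\max\big(x,A_w(u)\big)+\sum_w\frac{4^{-|w|}}{16}\,\rho_Z(w)\sum_{u}\chi(u)\max\big(x,A_w(u)\big).$$
All sums converge absolutely. For $x=\langle s\rangle$, Lemmas 4.2 and 4.3 turn this expression into (3).

*Item 3.* The only controlled symbol is $C$. Each round ends in $C$ with probability $\frac12$, independently of the past. So under every strategy there are almost surely finitely many rounds. After the last one, the play passes through finitely many digits and at most one coin, and arrives at $\top$ or $\bot$.

Consider the strategy that accepts an offer exactly when its price is at least $c$. Its probability $c'$ of reaching the target from $R\beta$ does not depend on $\beta$. Let $L_Z$ be the affine map obtained from (5) by replacing each maximum with $A_w(u)$ if the offer is accepted, and with $x$ otherwise. Then $c'=L_R(c')$, while $L_R(c)=\mathcal F_R(c)=c$. The slope of $L_R$ is at most $\frac12$, so $c'=c$. From $S$, the strategy therefore succeeds with probability $L_S(c)=\mathcal F_S(c)=\mathrm{val}(S)$. ∎

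## 5. Orbits as values

A function $f\colon\mathbb N\to\mathbb N$ is a *Collatz function* with modulus $d\ge1$ if there are $\mu_r,\nu_r\in\mathbb N$, for $0\le r<d$, such that
$$f(dk+r)=\mu_rk+\nu_r\qquad\text{for all }k\in\mathbb N .$$
It is *expanding* if $f(n)\ge2n+4$ for all $n$. Equivalently, $\mu_r\ge2d$ and $\nu_r\ge2r+4$ for all $r$.

**Theorem 5.1.** *Let $f$ be an expanding Collatz function with modulus $d$, and let $W\subseteq\mathbb N$ be a union of residue classes modulo $d$. Let $n_0\ge1$ and $n_{j+1}=f(n_j)$. For either choice of the sign $\pm$, one can construct a process as in Theorem 4.1 such that*
$$\mathrm{val}(R)=\frac13+\sum_{j\ge0}4^{-n_j},\qquad \mathrm{val}(S)=\frac12\pm\sum_{j\,:\,n_j\in W}4^{-n_{j+1}-1}.$$

The difficulty is the term $B$ in (3). A digit at position $n$ changes $B$ by an amount of order $4^{-n}$, while the prefix containing that digit can contribute only $4^{-2n-3}$. The correction therefore has to be made by a shorter prefix. This is possible along an orbit, because the prefix of length $n_j$ determines where the next 1 will be, and hence by how much $B$ will grow.

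### 5.1. The automata

For $w\in\{0,1\}^*$ define
$$\xi(w)=A_w(\tfrac13),\qquad\delta(w)=4^{-f(|w|)},\qquad e(w)=4^{2|w|+3}\,\delta(w).$$
Let $\ell(w)$ be 1 if $w$ ends with the letter 1, and 0 otherwise. Let $h(w)$ be 1 if $|w|\in W$, and 0 otherwise. Finally, put
$$\rho_R=\ell\cdot e\cdot\Big(1-\frac{2\xi+\delta}4\Big),\qquad\rho_S=\ell\cdot e\cdot\Big(\pm\frac h4-\frac{2\xi+\delta}4\Big).\tag{6}$$

**Lemma 5.2.** *One can construct automata with outputs in $[-\frac14,\frac14]$ that compute $\rho_R$ and $\rho_S$.*

*Proof.* The functions $\ell$ and $h$ are computed by deterministic automata with outputs 0 and 1.

For $\xi$, take three states with outputs $\frac13$, 1 and 0, the first of them initial. On the letter $a$, the automaton keeps its state with probability $\frac14$, jumps to the state with output 1 with probability $\frac{1+a}4$, and jumps to the state with output 0 otherwise. This changes the expected output from $z$ to $A_a(z)$. Reading $w$ from right to left therefore yields $A_w(\frac13)$.

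Next, let $g(dk+r)=\mu'_rk+\nu'_r$ be any Collatz function. We compute $w\mapsto4^{-g(|w|)}$ as follows. The automaton counts letters modulo $d$ and keeps $d$ flags, all initially raised. Whenever the counter returns to 0, each raised flag $r$ stays raised with probability $4^{-\mu'_r}$ and is otherwise lowered for good. If the counter shows $r$, the output is $4^{-\nu'_r}$ when flag $r$ is raised, and 0 when it is not. After $dk+r$ letters the expected output is $4^{-\mu'_rk-\nu'_r}$.

With $g=f$ this computes $\delta$, with outputs in $[0,1]$. The function $g(n)=f(n)-2n-3$ has coefficients $\mu_r-2d\ge0$ and $\nu_r-2r-3\ge1$. It gives $e$, with outputs in $[0,\frac14]$.

The expressions (6) have degree at most one in each of $\ell,e,h,\xi,\delta$, so Fact 2.3 applies. Both brackets lie in $[-1,1]$ when their arguments lie in $[0,1]$. Hence the outputs of the product automata lie in $[-\frac14,\frac14]$. ∎

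### 5.2. The values of the process

*Proof of Theorem 5.1.* Let $s$ be the stream with ones exactly at the positions $n_0<n_1<\cdots$, and let $x=\langle s\rangle$. The prefixes of $s$ that end with 1 are exactly the prefixes $w_j$ of lengths $n_j$. Because of the factor $\ell$, no other prefix contributes to (3). Put
$$x_j=\xi(w_j)=\frac13+\sum_{i\le j}4^{-n_i}.$$
Then $x_j\to x$, and
$$x_{j+1}-x_j=\delta(w_j),\qquad B(x_{j+1})-B(x_j)=\delta(w_j)\,\frac{2\xi(w_j)+\delta(w_j)}4 .$$
Since $4^{-2|w|-3}e(w)=\delta(w)$, the definitions (6) give
$$4^{-2n_j-3}\rho_R(w_j)=(x_{j+1}-x_j)-\big(B(x_{j+1})-B(x_j)\big),\tag{7}$$
$$4^{-2n_j-3}\rho_S(w_j)=\pm\,h(w_j)\,4^{-n_{j+1}-1}-\big(B(x_{j+1})-B(x_j)\big).\tag{8}$$

Choose
$$\kappa_R=2\big(x_0-B(x_0)\big),\qquad\kappa_S=1-2B(x_0).$$
Both numbers are rational. As $x_0\in[\frac13,\frac23]$, we have $\kappa_R\in[\frac19,\frac{11}{18}]$ and $\kappa_S\in[\frac5{18},\frac49]$. Apply Theorem 4.1 to these constants and to the automata of Lemma 5.2.

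By (7), the sum in (3) telescopes:
$$\mathcal F_R(x)=\big(x_0-B(x_0)\big)+B(x)+(x-x_0)-\big(B(x)-B(x_0)\big)=x .$$
The fixpoint of $\mathcal F_R$ is unique, so $\mathrm{val}(R)=x$. In the same way, (8) gives
$$\mathrm{val}(S)=\mathcal F_S(x)=\Big(\frac12-B(x_0)\Big)+B(x)-\big(B(x)-B(x_0)\big)\pm\sum_{j\,:\,n_j\in W}4^{-n_{j+1}-1}.$$
The terms involving $B$ cancel, which leaves the claimed formula. ∎

Termination values of BPA games are algebraic, by the equations of [9]. Reachability values need not be.

**Proposition 5.3.** *There is a process with a symbol whose value is transcendental.*

*Proof.* Apply Theorem 5.1 with $f(n)=3n+4$, $n_0=1$ and $W=\emptyset$. The rationals $x_j$ are distinct and have denominators at most $3\cdot4^{n_j}$. Moreover,
$$0<\mathrm{val}(R)-x_j\le\tfrac43\cdot4^{-3n_j-4}<(3\cdot4^{n_j})^{-3}.$$
By Roth's theorem [17], for a real algebraic number $y$ there are only finitely many rationals $p/q$ with $0<|y-p/q|<q^{-3}$. Hence $\mathrm{val}(R)$ is not algebraic. ∎

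In particular, reachability values cannot in general be defined by first-order formulae over the field of reals with rational constants.

## 6. Complexity of computing the value

We now settle Problem 2.2. As usual, $\Sigma^0_1$ is the class of recursively enumerable problems and $\Pi^0_1$ is the class of their complements.

**Theorem 6.1.** *Fix a rational $\theta\in(0,1)$ and a relation ${\bowtie}\in\{<,\le,=,\ge,>\}$. Each of the following questions about a given process and a symbol $S$ is undecidable, even if the process has only one controlled symbol and this symbol has two rules.*

1. *Does $\mathrm{val}(S)\bowtie\theta$ hold?*
2. *Is the infimum, over all strategies, of the probability of reaching the target from $S$ in relation $\bowtie$ to $\theta$?*
3. *For ${\bowtie}\in\{\ge,>\}$: does some strategy reach the target from $S$ with probability $\bowtie\theta$?*

*Moreover, both for processes and for games, the question $\mathrm{val}(S)>\theta$ is $\Sigma^0_1$-complete, and the question $\mathrm{val}(S)\ge\theta$ is $\Pi^0_1$-hard.*

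**Counter machines.** A two-counter machine has instructions $1,\dots,k$, where $k\ge2$ and instruction $k$ halts. Every other instruction has one of two forms. It either increments a counter and jumps, or it tests a counter, jumping to one instruction if the counter is zero, and decrementing it and jumping to another if it is not. Whether a given machine halts when started at instruction 1 with zero counters is $\Sigma^0_1$-complete [11].

### 6.1. Complexity for reachability

The next lemma is Conway's coding [3], with an extra factor that makes the function expanding.

**Lemma 6.2.** *From a two-counter machine one can compute $f$, $W$ and $n_0$ as in Theorem 5.1 such that the machine halts if and only if $n_j\in W$ for some $j$.*

*Proof.* Name the two counters by the primes 2 and 3. Choose distinct primes $p_1,\dots,p_k\ge5$ and a prime $N>9\max_ip_i$. Let $d=6p_1\cdots p_k$. Call $n$ a *code* if exactly one of the primes $p_i$ divides it. Every code is at least 5.

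If $n$ is not a code, put $f(n)=2n+4$. If $n$ is a code divisible by $p_k$, put $f(n)=Nn$. If $n$ is a code divisible by $p_i$ with $i<k$, let $b\in\{2,3\}$ be the counter used by instruction $i$, and regard this counter as zero exactly when $b\nmid n$. Let $i'$ be the next instruction, and put
$$f(n)=N\cdot\frac{p_{i'}}{p_i}\cdot\lambda\cdot n,$$
where $\lambda=b$ for an increment, $\lambda=1/b$ for a decrement, and $\lambda=1$ for a test that finds zero.

In every case $f(n)$ is an integer, and the case depends only on $n$ modulo $d$. On a residue class of codes, $f$ is multiplication by a rational whose denominator divides $d$. So $f$ is a Collatz function with modulus $d$. The multiplier is at least 3, and $3n\ge2n+4$ for $n\ge5$, so $f$ is expanding.

Take $n_0=p_1$, and let $W$ be the set of multiples of $p_k$. By induction, if after $j$ steps the machine is at instruction $i$ with counter values $y$ and $z$, then $n_j=p_i\,2^y3^zN^j$. The claim follows. ∎

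*Proof of Theorem 6.1.* First let $\theta=\frac12$. Given a machine, apply Lemma 6.2 and then Theorem 5.1. The resulting value is as follows.

| | Sign $+$ | Sign $-$ |
|---|---|---|
| The machine halts | $\mathrm{val}(S)>\frac12$ | $\mathrm{val}(S)<\frac12$ |
| The machine does not halt | $\mathrm{val}(S)=\frac12$ | $\mathrm{val}(S)=\frac12$ |

This proves Item 1 for all five relations, together with both hardness claims.

For a general $\theta$, let $\lambda=\min(\theta,1-\theta)$ and $z=(\theta-\lambda/2)/(1-\lambda)$, so that $z\in[0,1]$. Add a random symbol $S'$ that goes to $S$ with probability $\lambda$ and to $[z]$ otherwise. Then
$$\mathrm{val}(S')-\theta=\lambda\big(\mathrm{val}(S)-\tfrac12\big),$$
and Item 3 of Theorem 4.1 remains true for $S'$.

Under every strategy, almost every play reaches exactly one of $\top$ and $\bot$. So the infimum probability of reaching $\bot$ is $1-\mathrm{val}(S')$. Item 2 follows by using the construction for the threshold $1-\theta$ and declaring $\bot$ to be the target. Item 3 follows from Item 1, because the value is attained.

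Finally, consider an arbitrary game. Its Bellman operator takes only finite maxima, minima and averages, so it preserves limits of increasing sequences. By Theorem 2.1, its iterates from the zero function converge to $\mathrm{val}$ from below. At $S$, each iterate is a computable rational. Hence $\mathrm{val}(S)>\theta$ holds exactly when some iterate exceeds $\theta$, which is a $\Sigma^0_1$ condition. ∎

**Remark 6.3.** The starting point $n_0$ enters the process only through $\kappa_R$ and $\kappa_S$. There is a fixed two-counter machine whose halting from counter values $(y,0)$ is undecidable [11]. Taking $n_0=p_12^y$ shows that the problem is undecidable for one fixed set of rules in which only the biases of two coins vary.

### 6.2. Complexity for rewards

Suppose that every symbol carries a rational reward, collected whenever the symbol is on top. The *total reward* of a play is the sum of these rewards. In the *$\gamma$-discounted reward*, the reward at time $i=0,1,\dots$ is multiplied by $\gamma^i$. The next result shows that the algorithm of [7] for strictly positive total rewards extends neither to zero rewards nor to discounting.

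**Corollary 6.4.** *It is undecidable whether the maximal expected reward of a process is at least a given rational, in each of the following settings:*

1. *total reward, with rewards in $\{0,1\}$;*
2. *discounted reward, with strictly positive rewards and $\gamma=\frac9{10}$.*

*Proof.* Start from a process given by Theorem 5.1.

For Item 1, replace the rule $\top\to\top$ by $\top\to\bot$. Give reward 1 to $\top$ and reward 0 to all other symbols. The expected total reward is then the probability of reaching $\top$.

For Item 2, keep the rules of $R$, $S$, $C$, $\top$ and $\bot$, and give these symbols reward 0. Modify the other symbols as follows, sending all unassigned probability to $\bot$.

- The coin $[z]$ has reward $z$ and goes to $\bot$.
- The digit $D_a$ has reward $(1+a)/4$ and is popped with probability $1/(4\gamma)$.
- Let $p$ be the original probability of $Z_{q,u}\to C$. The symbol $Z_{q,u}$ has reward $(\frac12-p)\kappa_Z/\gamma$. The probabilities of its pushing rules are divided by $\gamma$, and it goes to $C$ with probability $p/\gamma^3$.

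Lemma 5.2 gives $p\le\frac5{16}$. Since $\frac1{2\gamma}+\frac5{16\gamma^3}<1$, this defines a process.

Let $V$ be its optimal discounted reward. This function is bounded and satisfies the discounted Bellman equations [15, Chapter 6]. As before, $V(D_w[u]\beta)=A_w(u)$ and $V(R\beta)=V(R)$. Hence
$$V(C\,D_w[u]\beta)=\gamma\max\big(V(R),A_w(u)\big).$$
For $\alpha=D_w[u]\beta$, the equation of $Z_{q,u}$ multiplied by $\gamma$ reads
$$\gamma V(Z_{q,u}\alpha)=\big(\tfrac12-p\big)\kappa_Z+p\max\big(V(R),A_w(u)\big)+\sum_{a,q'}\frac{P_a(q,q')}4\,\gamma V(Z_{q',u}D_a\alpha).$$
Also $V(Z)=\frac14\sum_u\gamma V(Z_{q_0,u}[u])$. These are the equations of a round in the original process, so unfolding them gives $V(Z)=\mathcal F_Z(V(R))$. By Theorem 4.1, $V(R)=\mathrm{val}(R)$ and $V(S)=\mathrm{val}(S)$, where $\mathrm{val}$ refers to the original process.

Finally, add 1 to every reward. The stack never becomes empty, so this increases $V(S)$ by exactly $1/(1-\gamma)=10$. Both items now follow from the reduction in the proof of Theorem 6.1. ∎

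## 7. Conclusions and future work

Quantitative reachability is undecidable for stochastic BPA games, and one player with one binary choice is enough. This separates reachability from termination in the same model, and from reachability in branching models. In both of those cases the one-step map is given by finitely many polynomials, maxima and minima, and decision procedures for the reals apply as they do in [14]. For reachability, a decision can depend on the number stored in the stack. The one-step map then has infinitely many corners, and its fixpoint can record an arbitrary computation.

Our results concern exact comparison. The values constructed here are easy to approximate, since the maps $\mathcal F_Z$ are computable contractions.

Two questions suggest themselves. First, Remark 6.3 fixes the rules but lets two probabilities vary. Is there a single process for which the set of configurations of value at least $\frac12$ is undecidable? The qualitative winning regions are regular [2]. Second, our controller makes at most one decision on average, but there is no bound valid for all plays. Does the problem become decidable when every play contains a bounded number of decisions?
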